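\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\title{Meromorphic solutions of differential equations with fluid mechanics application: from the Painlev\'e test to the distribution of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an inequality that connects the poles of a single meromorphic solution of a polynomial system with the resonances of the Painlev\'e test. It holds in any dimension, under a nondegeneracy condition on the leading terms. Give each balance that passes the test a share, equal to the product of the weights of the variables divided by the product of its resonances. If the shares add up to less than $1$, all nonconstant meromorphic solutions lie on one algebraic hypersurface. If they add up to $1$, they are the asymptotic frequencies of the poles of every Zariski dense meromorphic solution. When all resonances are positive, one such solution forces all compatibility conditions of the test. As an application we find all meromorphic solutions of the generalized Lorenz system, for all complex values of its five parameters, and with them all cases of the Painlev\'e property.
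\end{abstract}

\section{A few words on complete and partial integrability}

Most nonlinear models of fluid mechanics are not integrable, and yet many of them have particular solutions in closed form. The Painlev\'e test can show that the general solution is not meromorphic, but it does not say which solutions are. Direct methods, such as the method of simplest equation, produce examples and leave open whether others exist. What does the existence of just one meromorphic solution imply about the outcome of the test? And how can all such solutions be found? Here \emph{meromorphic} means meromorphic in the whole complex plane, and an autonomous system has the \emph{Painlev\'e property} if all its solutions are meromorphic.

Dimitrova and Vitanov \cite{dv} applied the first steps of the test to the generalized Lorenz system
\begin{equation}\label{GL}
x'=\sigma(y-x)-\omega yz,\qquad y'=rx-y-mxz,\qquad z'=-bz+xy ,
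\end{equation}
which is the classical Lorenz system for $\omega=0$, $m=1$. They obtained the leading orders and recurrence relations, and left open the parameter values for which (\ref{GL}) is integrable. We answer this question in the sense of the Painlev\'e property, and we also list every meromorphic solution in the remaining cases (Theorems \ref{t3} and \ref{t4}). The tool is a result on general polynomial systems (Theorems \ref{t1} and \ref{t2}).

\section{The research of Eremenko, Halburd and McQuillan}

The cases of the classical Lorenz system that pass the test were found by Segur \cite{seg} and by Tabor and Weiss \cite{tw}; known particular solutions are discussed in \cite{con}. Systems related to (\ref{GL}) were tested in \cite{brgd}, and the absence of Darboux integrals in the Glukhovsky--Dolzhansky convection model was proved in \cite{jyzh}. We know of no complete list of meromorphic solutions, even for the classical system. We claim no novelty for individual formulas in our lists. The new point is that there are no other solutions.

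Completeness requires a global argument. Eremenko \cite{er} proved that the meromorphic solutions of an autonomous equation are elliptic or degenerate elliptic, if the equation has one monomial of top degree and finitely many Laurent series. Positive integer resonances destroy the finiteness and are a recognized obstacle \cite{cnw}. They have been overcome for particular equations, by Chiang and Halburd \cite{ch} and, for a three-dimensional Lotka--Volterra system, by Meng and Halburd \cite{mh}. From this work we take the use of polynomials that are regular at the poles of a solution; compare Theorem \ref{t1}(a) with \cite[Lemma 3.3]{mh}, where the growth estimate is obtained from the special form of the system.

In geometry, McQuillan \cite{mq} studied entire curves tangent to foliations of surfaces. Deng \cite{de} proved in any dimension that such curves are algebraically degenerate, if the foliation has big canonical bundle and simple, absolutely isolated singularities. Theorem \ref{t2}(a) is a statement of this kind, with a hypothesis that is read off from the Painlev\'e test. Lemma \ref{l3} adapts McQuillan's idea of approximation to arbitrarily high order at singular points. The construction of auxiliary polynomials by counting conditions comes from transcendence theory.

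Let us recall the test in the form that we need. Give the variables $x_1,\dots,x_n$, $n\ge2$, positive integer weights $w_1,\dots,w_n$. All degrees below are weighted. Consider a polynomial system
\begin{equation}\label{sys}
x_i'=F_i(x)=f_i(x)+(\text{terms of degree}\le w_i),
\end{equation}
where $f_i$ is quasi-homogeneous of degree $w_i+1$. Put $W=\mathrm{diag}(w_i)$, $\lambda\cdot x=(\lambda^{w_i}x_i)$ and $\|x\|=\max(1,|x_1|^{1/w_1},\dots,|x_n|^{1/w_n})$. If $f(y)=0$ and $y\ne0$, we call $\{\lambda\cdot y:\lambda\neq0\}$ a \emph{ray}. The Jacobian matrix $f'(y)$ then annihilates $Wy$. We assume throughout:
\begin{itemize}
\item[(N)] zero is a simple eigenvalue of $f'(y)$ at every point $y$ of every ray.
\end{itemize}

A \emph{balance} is a vector $c\ne0$ with $f(c)+Wc=0$. A pole $t_0$ has \emph{type} $c$ if
\begin{equation}\label{laur}
x_i=\sum_{k\ge0}c_{k,i}\,\tau^{k-w_i},\qquad \tau=t-t_0,\quad c_0=c .
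\end{equation}
The matrix $K=f'(c)+W$ has the eigenvalue $-1$. Its other eigenvalues $r_1,\dots,r_{n-1}$ are the \emph{resonances}. The recurrence relations express $(k-K)c_k$ through earlier coefficients. The component of $c_k$ in $\ker(k-K)$ gives free coefficients $s_j$, to which we assign degree $k$. There are at most $n-1$ of them in all, and by induction $c_k$ is a polynomial in $s$ of degree at most $k$. The compatibility conditions define an algebraic set $\Sigma_c$ of admissible values of $s$. The balance \emph{passes the test} if $\Sigma_c=\C^{n-1}$.

\section{Resonances and the distribution of poles}

Let $V\subset\C^n$ be an irreducible algebraic variety of dimension $q$. Let $\Sigma_c(V)\subset\Sigma_c$ be the algebraic set of those $s$ for which the series (\ref{laur}) satisfies the equations of $V$. Denote by $H_V(d)$ and $H_c(d)$ the dimensions of the spaces of polynomials of degree at most $d$ restricted to $V$ and to $\Sigma_c(V)$. For a nonempty set of dimension $e$ such a Hilbert function is asymptotic to a positive multiple of $d^e$. The \emph{share} of the balance $c$ in $V$ is
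\begin{equation}\label{nu}
\nu_c=\lim_{d\to\infty}\frac{H_c(0)+\dots+H_c(d-1)}{H_V(d)} .
\end{equation}

This limit is finite. Indeed, take a component of $\Sigma_c(V)$ of dimension $e$, with function field $\mathcal F$. Differentiate the series (\ref{laur}) over $\mathcal F$ with respect to $\tau$ and to $e$ algebraically independent free coefficients. The resulting $e+1$ solutions of the variational equation are linearly independent over $\mathcal F$, since only the first contains the powers $\tau^{-w_i-1}$ and the $s_j$ are linear functions of the $c_k$. Being solutions of a linear system, they are then independent over $\mathcal F((\tau))$. So the components of the series have transcendence degree at least $e+1$, and $e\le q-1$.

For $V=\C^n$, counting monomials gives
\begin{equation}\label{nun}
\nu_c=\frac{w_1\cdots w_n}{r_1\cdots r_{n-1}}\ \text{ if $c$ passes the test},\qquad \nu_c=0\ \text{ otherwise}.
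\end{equation}

For a meromorphic solution, shifted so that $t=0$ is not a pole, put $N_c(R)=\sum\log(R/|t_0|)$, summed over the poles of type $c$ with $|t_0|<R$. Put $N=\sum_cN_c$ and $\pi_c=N_c/N$. Lemmas \ref{l1} and \ref{l2} show that there are finitely many balances and that every pole has a type.

\begin{theorem}\label{t1}
Let $x(t)$ be a meromorphic solution of (\ref{sys}) whose Zariski closure $V$ has dimension $q\ge2$. Limits are taken as $R\to\infty$ outside a set of finite length.
\begin{itemize}
\item[(a)] The solution has infinitely many poles. If $P$ is a polynomial and $P(x(t))$ vanishes at all of them, then $P(x(t))\equiv0$.
\item[(b)] If $\nu_c=0$ then $\pi_c\to0$. Moreover
\begin{equation}\label{main}
\sum_{\nu_c>0}\nu_c\left(\frac{\pi_c}{\nu_c}\right)^{q/(q-1)}\le1+o(1).
\end{equation}
\item[(c)] We have $\sum\nu_c\ge1$. If $\sum\nu_c=1$, then $\pi_c\to\nu_c$ for every $c$.
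\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $\nu_c$ be given by (\ref{nun}).
\begin{itemize}
\item[(a)] If $\sum\nu_c<1$, all nonconstant meromorphic solutions of (\ref{sys}) lie on one algebraic hypersurface.
\item[(b)] Suppose that all resonances of all balances are positive. If some balance fails the test, the conclusion of (a) holds. If none fails, then $\pi_c\to\nu_c$ for every Zariski dense meromorphic solution.
\end{itemize}
\end{theorem}

The constant $1$ cannot be increased. The system $x_1'=x_1x_2+x_1$, $x_2'=x_1^2+x_2$ satisfies (N) with weights $(1,1)$ and has two balances of share $1/2$. It has the Zariski dense solution $x_1=e^t/\sinh e^t$, $x_2=-e^t\coth e^t$.

We begin the proofs with the behaviour of the system at infinity.

\begin{lemma}\label{l1}
There are finitely many rays and finitely many balances.
\end{lemma}

\begin{proof}
Put $Q(\e,x)=f(x)+\e Wx$ and let $y$ lie on a ray. By (N), $f'(y)$ has rank $n-1$ and $Wy$ is not in its range. So $Q$ has rank $n$ at $(0,y)$, and its components generate the ideal of a smooth curve. This curve must be the ray itself, in the hyperplane $\e=0$. In particular
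\begin{equation}\label{eps}
\e\in(Q_1,\dots,Q_n)\quad\text{near }(0,y).
\end{equation}
Thus rays are isolated, and by compactness finite in number. An infinite algebraic set of balances would contain a sequence $c\to\infty$. With $\e=1/\|c\|$, the points $(\e,\e\cdot c)$ would be zeros of $Q$ with $\e\ne0$ accumulating at some $(0,y)$, contrary to (\ref{eps}).
\end{proof}

Fix a ray, and number the variables so that it contains a point $y$ with $y_1=1$. Introduce the chart $x=\e^{-1}\cdot(1,\xi)$, with centre $\e=0$, $\xi=(y_2,\dots,y_n)$. If $\deg P\le d$, then $\e^dP$ is a polynomial in $(\e,\xi)$. Let $D$ be differentiation along (\ref{sys}), and put
\[
G^\ell_j=\e^{w_j+\ell}D^\ell x_j,\qquad \ell\ge1 .
\]
These polynomials vanish at the centre. Their Jacobian matrix with respect to $\xi$ there is $f'(y)^\ell$ without its first column. By (N) the kernel of $f'(y)^\ell$ is spanned by $Wy$, whose first component is not zero. So this matrix has rank $n-1$. By the implicit function theorem there is a holomorphic $\varphi^\ell$ such that, in the ring of germs at the centre,
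\begin{equation}\label{phi}
\text{the components of }\xi-\varphi^\ell(\e)\text{ belong to }(G^\ell_1,\dots,G^\ell_n).
\end{equation}
Hence the ideal $I_\ell=(\e^\ell,G^\ell_1,\dots,G^\ell_n)$ has codimension at most $\ell$, and $(\e,G^\ell_1,\dots,G^\ell_n)$ is the maximal ideal.

\begin{lemma}\label{l2}
Every pole of a solution has the form (\ref{laur}) for some balance.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest of the ratios (pole order of $x_i$)$/w_i$. Let $c_i$ be the coefficient of $\tau^{-\mu w_i}$ in $x_i$, so $c\neq0$. Comparing leading terms in (\ref{sys}) excludes $\mu<1$, and shows that $c$ is a balance if $\mu=1$. If $\mu>1$, it gives $f(c)=0$, so the solution tends to the centre of a chart, with $|\e|$ of order $|\tau|^\mu$. Then $G^1_1=\e x_1'/x_1\sim-\mu w_1\e/\tau$ and $G^2_j=O(\e^2/\tau^2)$. Since $G_1^1\in(\e,G^2_1,\dots,G^2_n)$, we get $|\e/\tau|\le C(|\e|+|\e/\tau|^2)$. This is impossible, because $\tau\to0$ and $\e/\tau\to0$.
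\end{proof}

Write $\langle\,\cdot\,\rangle$ for the mean over $|t|=R$, and put $M(R)=\langle\log\|x\|\rangle$, $T=M+N$. Suppose that $\deg P\le d$, that $P(x(t))\not\equiv0$, and that $P(x(t))=O(\tau^{k_c-d})$ at all poles of type $c$. By Lemma \ref{l2} we can always take $k_c=0$. Jensen's formula gives
\begin{equation}\label{jen}
\sum_c(k_c-d)N_c-O(1)\le\langle\log|P(x)|\rangle\le dM+O(1).
\end{equation}

\begin{lemma}\label{l3}
If $q\ge2$, then $M=o(N)$ and $N/\log R\to\infty$ outside a set of finite length.
\end{lemma}

\begin{proof}
Fix an integer $J\ge2$ and put $\ell=Jd$. The requirement $\e^dP\in I_\ell$ imposes at most $Jd$ linear conditions on $P$ for each ray, whereas $H_V(d)$ grows at least like $d^2$. So for some $d$ there is a polynomial $P$ of degree at most $d$ which meets the requirement at all rays and does not vanish identically on $V$. Put
\[
S(t)=1+\sum_{x_j\not\equiv0}\left(|x_j'/x_j|+|x_j^{(\ell)}/x_j|\right).
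\]
We claim that
\begin{equation}\label{small}
|P(x(t))|\le C\,S(t)^\ell\,\|x(t)\|^{d-\ell}.
\end{equation}
In small fixed neighbourhoods of the centres, $\|x\|$ is comparable to $1/|\e|$ and $|G_j^\ell|\le CS|\e|^\ell$. There (\ref{small}) follows from $\e^dP\in I_\ell$. Outside these neighbourhoods, for large $\|x\|$, compactness gives a $j$ with $|F_j(x)|\ge C^{-1}\|x\|^{w_j+1}$. Since $|F_j|=|x_j'|\le S\|x\|^{w_j}$, we have $\|x\|\le CS$. This also holds where $\|x\|$ is bounded, and together with $|P|\le C\|x\|^d$ it gives (\ref{small}).

The Nevanlinna characteristic of $x_j$ is at most $w_jT$. By the lemma on the logarithmic derivative \cite{hay}, $\langle\log S\rangle=O(\log R+\log T)$ outside a set of finite length. This is $o(T)$: since $q\ge2$, the solution is not rational, and so $T/\log R\to\infty$. Now (\ref{small}) and the left inequality in (\ref{jen}) with $k_c=0$ give $-dN\le(d-Jd)M+o(T)$, that is, $JM\le T+o(T)$. Keep from the exceptional set for each $J$ a distant tail of length below $2^{-J}$. Outside the union of these tails, $M=o(T)$.
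\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l3} there are infinitely many poles. If $P(x(t))\not\equiv0$ vanished at all of them, (\ref{jen}) with $k_c=d+1$ would give $N\le dM+O(1)$, a contradiction. This proves (a).

Choose numbers $\theta_c\ge0$ with $\sum\nu_c\theta_c^q<1$. Substitute (\ref{laur}) in a polynomial $P$ of degree at most $d$. The coefficient of $\tau^{k-d}$ is linear in $P$ and has degree at most $k$ in $s$. Its vanishing on $\Sigma_c(V)$ therefore imposes at most $H_c(k)$ linear conditions on $P|_V$. We impose them for all $c$ and all $k<\theta_cd$. By (\ref{nu}) their number is at most
\[
\Big(\sum\nu_c\theta_c^q+o(1)\Big)H_V(d),
\]
which is less than $H_V(d)$ for large $d$. So some $P$ satisfies them with $P|_V\neq0$. By (\ref{jen}) and Lemma \ref{l3}, $\sum\theta_c\pi_c\le1+o(1)$.

Thus every limit point $(\bar\pi_c)$ of $(\pi_c)$ satisfies $\sum\theta_c\bar\pi_c\le1$ for all these choices of $\theta$. If $\nu_c=0$, then $\theta_c$ is arbitrary and $\bar\pi_c=0$. For the other balances, taking $\theta_c$ proportional to $(\bar\pi_c/\nu_c)^{1/(q-1)}$ gives (\ref{main}). Finally, H\"older's inequality yields
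\[
1=\sum\bar\pi_c\le\Big(\sum\nu_c\Big)^{1/q}\Big(\sum_{\nu_c>0}\nu_c(\bar\pi_c/\nu_c)^{q/(q-1)}\Big)^{(q-1)/q}\le\Big(\sum\nu_c\Big)^{1/q}.
\]
If $\sum\nu_c=1$, equality holds throughout. Then $\bar\pi_c/\nu_c$ does not depend on $c$, and so it equals $1$.
\end{proof}

It remains to consider $q=1$. The solution then lifts to a holomorphic map from $\C$ to the compact normalization $\Gamma$ of $V$, and $D$ is a meromorphic vector field on $\Gamma$. By the classical argument of Briot and Bouquet, $D$ has no poles: the image of $\C$ is dense, so a pole of $D$ would be reached in finite time, and the solution would branch there. Hence $\Gamma$ is a torus, or the sphere with coordinate $t$, or the sphere with coordinate $\zeta=e^{\lambda t}$. We call the zeros of $D$ (the point $t=\infty$, or $\zeta=0,\infty$) the \emph{ends}. At an end $D$ does not raise pole orders. We call the solution \emph{exceptional} if $q=1$ and $x$ is unbounded at an end.

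\begin{lemma}\label{l4}
\begin{itemize}
\item[(a)] A nonconstant meromorphic solution that is not exceptional has a pole, and every polynomial that vanishes at all its poles vanishes on it identically.
\item[(b)] An unbounded end tends to the centre of the chart of some ray, and the ray determines the curve $V$ and the end.
\item[(c)] If $w_1=1$ in this chart, then $x_1$ has a simple pole at the end. If moreover $x_1'=\lambda x_1+O(1/x_1)$ there, then $\lambda\ne0$ and $\zeta=e^{\lambda t}$ is a coordinate on $\Gamma$. A linear symmetry of the system that preserves the ray and changes the sign of $x_1$ then acts as $\zeta\mapsto-\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\ge2$, (a) is Theorem \ref{t1}(a). For $q=1$ it is Liouville's theorem on $\Gamma$.

At an unbounded end define the leading coefficient $c$ as in Lemma \ref{l2}, in a local parameter. Since $D$ does not raise pole orders, $f(c)=0$ and $G^\ell_j=O(\e^\ell)$ for all $\ell$. By (\ref{phi}), $\xi=\varphi^\ell(\e)+O(\e^\ell)$ for all $\ell$. So $\xi$ is a power series in $\e$ determined by the ray, which proves (b).

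If $w_1=1$, all coordinates are Laurent series in $\e=1/x_1$, so $\e$ is a local parameter. Under the hypothesis of (c), $D\e=-\lambda\e+O(\e^3)$. A nonzero holomorphic vector field on the sphere has no triple zero, so $\lambda\neq0$ and $D=\lambda\zeta\,d/d\zeta$ with the end at $\zeta=\infty$. By (b) the symmetry preserves the curve and the end. It commutes with $D$, so it multiplies $\zeta$ by a constant, which must be $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) Repeat the count in the proof of Theorem \ref{t1} with $V=\C^n$ and all $\theta_c$ equal to a number slightly larger than $1$. It gives a polynomial $P\ne0$ that vanishes at $\tau=0$ on every series (\ref{laur}). By Lemma \ref{l4}(a), $P$ vanishes on every nonconstant meromorphic solution that is not exceptional. The exceptional ones lie on finitely many curves, by Lemmas \ref{l1} and \ref{l4}(b). Multiply $P$ by a nonzero polynomial that vanishes on these curves.

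(b) In view of (a) and Theorem \ref{t1}(c), it is enough to prove
\begin{equation}\label{res}
\sum_{\text{all balances}}\frac{w_1\cdots w_n}{r_1\cdots r_{n-1}}=1 .
\end{equation}
Relations of this kind are known for homogeneous fields \cite{gu}; we include a proof that allows weights and rays. Substitute $\e=z_0$, $x_i=z_i^{w_i}$ in $Q$. The $Q_i$ become forms of degree $w_i+1$ on $\mathbb P^n$ with finitely many common zeros. The form $dx_1\wedge\dots\wedge dx_n/\prod Q_i(1,x)$ pulls back to a form on $\mathbb P^n$ with denominator $\prod Q_i$ and numerator $z_0^{n-1}\prod w_iz_i^{w_i-1}$. By the global residue theorem \cite[Chapter 5]{gh}, its local residues add up to zero. Those on $z_0=0$ vanish, because by (\ref{eps}) the numerator lies in the local ideal of the $Q_i$. The others add up to $\prod w_i$ times the sum of $1/\det(f'+W)$ over the origin and the balances. At the origin $f'+W$ is triangular when the variables are ordered by weight, and its determinant is $\prod w_i$. At a balance the determinant is $-\prod r_j$. This gives (\ref{res}).
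\end{proof}

\section{Application to the generalized Lorenz system of fluid mechanics}

Let first $\omega m\ne0$ in (\ref{GL}). With $\kappa=\sqrt\omega\sqrt m$, the substitution
\[
x=\frac{ix_1}{\sqrt m},\qquad y=-\frac{ix_2}{\sqrt\omega},\qquad z=\frac{\sigma}{2\omega}+\frac{r}{2m}+\frac{x_3}{\kappa}
\]
gives
\begin{equation}\label{E}
x_1'=a_1x_1+(x_3+h)x_2,\quad x_2'=a_2x_2+(x_3-h)x_1,\quad x_3'=a_3x_3+x_1x_2+g,
\end{equation}
\begin{equation}\label{dict}
(a_1,a_2,a_3)=(-\sigma,-1,-b),\qquad h=\frac{r\omega-\sigma m}{2\kappa},\qquad g=-\frac{b(r\omega+\sigma m)}{2\kappa}.
\end{equation}
We treat (\ref{E}) with five arbitrary complex parameters, which also covers the Rabinovich and Rikitake systems. It has three symmetries:
\begin{itemize}
\item $S_0$ changes the signs of $x_1,x_2$;
\item $S_1$ changes the signs of $x_2,x_3,h,g$;
\item $S_2$ exchanges $x_1$ with $x_2$ and $a_1$ with $a_2$, and changes the sign of $h$.
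\end{itemize}
Put
\[
p=\frac{a_1+a_2}{2},\qquad\alpha=\frac{a_1-a_2}{2}-h,\qquad\beta=\frac{a_1-a_2}{2}+h .
\]

\begin{theorem}\label{t3}
System (\ref{E}) has the Painlev\'e property exactly in the cases
\begin{itemize}
\item[(P1)] $a_1=a_2$, $h=g=0$, and $a_3=0$ or $a_3=a_1$;
\item[(P2)] $a_1a_2=0$, $a_3=a_1+a_2$, $g=h(a_1-a_2)$.
\end{itemize}
In all other cases its nonconstant meromorphic solutions are the following, up to shifts of $t$ and the symmetries. Here $a=a_1$, and $C$ is an arbitrary constant.
\begin{itemize}
\item[(E1)] For all parameters: $x_1=x_2=0$, $x_3'=a_3x_3+g$.
\item[(E2)] For $g=-a_3h$: $x_1=Ce^{at}$, $x_2=0$, $x_3=h$.
\item[(E3)] For $h=0$, $a_2=-a$: $x_1=Ce^{at}$, $x_2=-g/x_1$, $x_3=0$, with $C\neq0$.
\item[(E4)] For $\beta=0$, $g=a_3(p-a_3)$:
\[
x_1=x_2=\frac{Ce^{a_3t}}{\sinh C\vartheta},\qquad x_3=a_3-p-Ce^{a_3t}\coth C\vartheta ,
\]
where $\vartheta$ is any primitive of $e^{a_3t}$, and $C=0$ is understood as a limit.
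\item[(E5)] For $a_3=2p$, $g=\beta(\alpha+\beta)-2p^2$: $x_1=u-\beta$, $x_2=u+\beta$, $x_3=p-u$, where $u'=-u^2+2pu-\alpha\beta$.
\item[(E6)] For $a_3=2p$, $h=-a\ne0$, $g=-aa_3$:
\[
x_1=a_3e^{at}+\frac{a}{\sinh at},\qquad x_2=\frac{a}{\sinh at},\qquad x_3=-a\coth at .
\]
\item[(E7)] For $a_2=-a\ne0$, $a_3=0$, $h=-2a$, $g=-2a^2$:
\[
x_{1,2}=\sqrt2\,a\left(\pm e^{\pm at}+\frac{2\sinh at}{\cosh2at}\right),\qquad x_3=-2a\tanh2at .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The test.} The weights are $(1,1,1)$. The rays are the coordinate axes, and the eigenvalues of $f'$ on the $x_i$-axis are $0,\pm x_i$, so (N) holds. The balances are the four vectors $(\pm1,\pm1,\pm1)$ with product $-1$, each with resonances $2,2$. In the variables $u=(x_1+x_2)/2$, $v=(x_1-x_2)/2$ the system is
\begin{equation}\label{uv}
u'=(p+x_3)u+\alpha v,\quad v'=(p-x_3)v+\beta u,\quad x_3'=u^2-v^2+a_3x_3+g .
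\end{equation}
Two balances, exchanged by $S_0$, give poles of $u$, and two give poles of $v$. At a pole of $u$ with residue $1$, the terms of order $\tau^{-1}$ give
\begin{equation}\label{exp}
u=\frac1\tau+\frac{a_3}{2}+O(\tau),\quad x_3=-\frac1\tau+\frac{a_3}{2}-p+O(\tau),\quad v=-\beta+O(\tau).
\end{equation}
The terms of order $\tau^0$ give the compatibility conditions
\begin{equation}\label{U}
\beta(a_3-2p)=0,\qquad g=\beta(\alpha+\beta)-a_3(a_3-p).
\end{equation}
Since $S_1$ exchanges $u$ with $v$ and $\alpha$ with $\beta$, a pole of $v$ requires
\begin{equation}\label{V}
\alpha(a_3-2p)=0,\qquad -g=\alpha(\alpha+\beta)-a_3(a_3-p).
\end{equation}
Together (\ref{U}) and (\ref{V}) give (P1) if $a_3\ne2p$, and (P2) if $a_3=2p$.

\emph{The cases (P1) and (P2).} We use the fact that all solutions of
\begin{equation}\label{P3}
(\eta'/\eta)'=e^{2at}(\gamma_1\eta^2+\gamma_2\eta^{-2})+e^{at}(\gamma_3\eta+\gamma_4\eta^{-1})
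\end{equation}
are meromorphic in $t$, for any constants $a,\gamma_j$. For $a\neq0$ this is the third Painlev\'e equation in the variable $e^{at}$ \cite{hl,gls}. For $a=0$ it integrates to $\eta'^2=$ a polynomial in $\eta$ of degree at most four.

In (P1) with $a_3=a$, the functions $e^{-at}x_j$ satisfy Euler's equations of the free top in the time $\int e^{at}dt$, and so they are meromorphic. In (P1) with $a_3=0$, define $\eta$ locally by $\eta'=x_3\eta$. Then $u=Ae^{at}\eta$ and $v=Be^{at}/\eta$ with constants $A,B$, and the last equation in (\ref{uv}) has the form (\ref{P3}). In (P2) we may take $a_2=0$. Define $\eta$ by $\eta'=x_2\eta$. Then $x_1\pm(x_3+h)=A_\pm e^{at}\eta^{\pm1}$, and $x_2'=(x_3-h)x_1$ has the form (\ref{P3}).

From now on (P1) and (P2) fail. Using $S_1$ we may assume that (\ref{V}) fails, so that $v$ is entire for every meromorphic solution.

\emph{Solutions that are not exceptional.} There is a pole, so (\ref{U}) holds. By (\ref{exp}), $v^2-\beta^2$ vanishes at all poles. By Lemma \ref{l4}(a) and $S_0$ we may take $v\equiv-\beta$. If $\beta\ne0$, the second equation in (\ref{uv}) gives $x_3=p-u$, which is (E5). If $\beta=0$, the functions $U=e^{-a_3t}u$ and $\Omega=e^{-a_3t}(x_3+p-a_3)$ satisfy $dU/d\vartheta=\Omega U$ and $d\Omega/d\vartheta=U^2$. Then $\Omega^2-U^2=C^2$, and we obtain (E4).

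\emph{Exceptional solutions.} If an end approaches the $x_3$-axis, comparison of pole orders in the first two equations of (\ref{E}) gives $x_1=x_2=0$, which is (E1). Otherwise, using $S_2$, we may assume that an end approaches the $x_1$-axis. There $x_1$ has a simple pole and $x_2,x_3$ are bounded. The third, second and first equations give in turn $x_2=O(1/x_1)$, $x_3\to h$ and $x_1'=ax_1+O(1/x_1)$. By Lemma \ref{l4}(c), $a\ne0$ and the solution is rational in $\zeta=e^{at}$, with $x_1,x_2$ odd and $x_3$ even. The end $\zeta=0$ is bounded or approaches the $x_2$-axis. In the second case the same reasoning gives $a_2=-a$, $x_1\to0$, $x_3\to-h$ and a simple pole of $x_2$.

Let $\pm\zeta_1,\dots,\pm\zeta_J$ be the poles with $\zeta\ne0,\infty$, where $u$ has residue $1$ in $t$ at $\zeta_j$. Then
\[
x_1=A\zeta+\Psi,\quad x_2=\frac B\zeta+\Psi,\quad x_3=h-\sum_j\frac{2a\zeta_j^2}{\zeta^2-\zeta_j^2},\quad\Psi=\sum_j\frac{2a\zeta_j\zeta}{\zeta^2-\zeta_j^2},
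\]
with $A\ne0$. If $B\neq0$, then $p=0$, and the value of $x_3$ at $\zeta=0$ gives $h=-Ja$, so that $\beta=(1-J)a$. For $J=0$ we get (E2) or (E3). For $J\ge1$, the conditions (\ref{U}) hold and every $\zeta_j$ solves $A\zeta-B/\zeta=-2\beta$. There are three possibilities.
\begin{itemize}
\item $B=0$. Then $J=1$ and $\beta\ne0$, so $a_3=2p$. Shift $t$ so that $\zeta_1=1$. The constant terms in (\ref{exp}) give $A=a_3$ and $h=-a$. With (\ref{U}) this is (E6).
\item $B\ne0$, $J=1$. Take $\zeta_1=1$. Since $\beta=0$, we have $A=B$. The constant terms in (\ref{exp}) give $a_3=0$ and $A+B=0$, contrary to $A\neq0$.
\item $B\ne0$, $J=2$. Then $h=-2a$ and $\beta=-a$, so $a_3=0$ and $g=-2a^2$. The constant term of $x_3$ at $\zeta_1$ gives $\zeta_1^2+\zeta_2^2=0$. As $\zeta_1,\zeta_2$ are the roots of $A\zeta^2-2a\zeta-B$, this means $AB=-2a^2$. A shift makes $A=\sqrt2a$, and we obtain (E7).
\end{itemize}
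Substitution shows that (E1)--(E7) are solutions. They lie, together with the equilibria, in a proper algebraic subset of $\C^3$. So the Painlev\'e property fails outside (P1) and (P2).
\end{proof}

The leading terms are different when $\omega m=0$. If $\omega=m=0$, or $\omega=\sigma=0$, or $m=r=0$, then (\ref{GL}) is solved through linear equations with entire coefficients, and all solutions are entire. Two cases remain. Put $\mu=\sigma+1$, $k=\sigma(1-r)$, and
\[
\begin{array}{llll}
X=\sqrt m\,x/(2i),& Z=\sigma mz+2X^2+k,& a=\sigma&\text{if }\omega=0,\ m\sigma\ne0,\\[2pt]
X=\sqrt\omega\,y/(2i),& Z=\omega rz+2X^2+k,& a=1&\text{if }m=0,\ \omega r\ne0.
\end{array}
\]
In both cases (\ref{GL}) is equivalent to
\begin{equation}\label{L}
X''+\mu X'=2X^3-ZX,\qquad Z'=-b(Z-k)+\delta X^2,\qquad\delta=2b-4a,
\end{equation}
with $a\ne0$.

\begin{theorem}\label{t4}
System (\ref{L}) with $a\neq0$ has the Painlev\'e property exactly in the cases
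\begin{itemize}
\item[(P3)] $b=2a$, $k=2\mu^2/9$, and $\mu=2a$ or $\mu=3a$;
\item[(P4)] $b=0$, $\mu=4a$.
\end{itemize}
In all other cases its nonconstant meromorphic solutions are the following, up to shifts of $t$ and the sign of $X$.
\begin{itemize}
\item[(L1)] For all parameters: $X=0$, $Z=k+Ce^{-bt}$.
\item[(L2)] For $b(k-a\mu+a^2)=0$: $X=Ce^{-at}$, $Z=2X^2+a\mu-a^2$.
\item[(L3)] For $b=2a$, $\mu(k-2\mu^2/9)=0$: $Z=k$, $X=e^{-\mu t/3}Y(\vartheta)$, where $\vartheta'=e^{-\mu t/3}$ and $Y$ is an elliptic or degenerate elliptic solution of $Y_{\vartheta\vartheta}=2Y^3-(k-2\mu^2/9)Y$.
\item[(L4)] For $\mu=b+4a$, $k=4ab$: $X'=-X^2-bX$, $Z=k-\delta X$.
\item[(L5)] For $(b,\mu,k)=(2a,12a,27a^2)$ or $(4a,8a,15a^2)$:
\[
X=\frac{ae^{-2at}}{\sinh at},\qquad Z=k+8a^2e^{-2at}+a\delta(1-\coth at).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The test.} The variables $(X,X',Z)$ have weights $(1,2,2)$, and $f=(X',2X^3-ZX,0)$. The rays are $X'=X=0$ and $X'=0$, $Z=2X^2$. The eigenvalues of $f'$ are $0,\pm\sqrt{6X^2-Z}$, so (N) holds. The two balances are $X\sim\pm1/\tau$, with resonances $2,4$. For the upper sign,
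\begin{equation}\label{expL}
X=\frac1\tau+X_0+O(\tau),\quad Z=-\frac\delta\tau+O(1),\quad X_0=-\frac{\mu+\delta}{6},\quad\delta(b+2X_0)=0 .
\end{equation}
So a pole requires $\delta=0$, or else $X_0=-b/2$ and $\mu=b+4a$.

Let $\delta=0$. Then $b=2a\ne0$ and $Z=k+Ce^{-bt}$. The substitution in (L3) gives $Y_{\vartheta\vartheta}=2Y^3-AY$ with $A=(Z-2\mu^2/9)e^{2\mu t/3}$. The compatibility condition at the resonance $4$ is $A_{\vartheta\vartheta}=0$ at the pole, that is,
\begin{equation}\label{d0}
(\mu-b)(2\mu-3b)(Z-k)+2\mu^2(k-2\mu^2/9)=0 .
\end{equation}
In case (P3) this holds identically, so $A$ is linear in $\vartheta$. Then $Y$ is elliptic, possibly degenerate, or solves the second Painlev\'e equation, all of whose solutions are meromorphic \cite{gls}. Outside (P3), equation (\ref{d0}) has at most one root $Z$. Thus $Z$ takes the same value at all poles.

Let $\delta\ne0$ and $\mu=b+4a$. If $b=0$, which is (P4), then $I=X'^2-X^4+ZX^2+4aXX'$ satisfies $I'=-4aI$, and $XX''=X'^2+X^4-I$. For $X\not\equiv0$, the function $\eta=e^{at}X$ solves (\ref{P3}) with $-a$ in place of $a$. So all solutions are meromorphic. If $b\neq0$, put
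\[
\rho=X'+X^2+bX,\quad\psi=Z+\delta X,\quad\chi=2\rho-\psi+4ab,\quad\gamma=b(4ab-k).
\]
Then (\ref{L}) gives
\begin{equation}\label{rho}
\rho'=X\chi-4a\rho,\qquad\psi'=\delta\rho-b(\psi-k),\qquad\chi'=(2X-b)\chi-4a\rho+\gamma .
\end{equation}
By (\ref{expL}), $\rho,\psi,\chi$ are regular at a pole with residue $1$. Denote their Taylor coefficients by subscripts. From (\ref{rho}) we find in turn $\chi_0=0$, $\chi_1=4a\rho_0-\gamma$, $\rho_1=-\gamma$, and, at order $\tau$ in the last equation, $b\chi_1=2a\gamma$. So $\rho_0$, $\psi_0$ and $\psi_1$ are the same at all such poles. The polynomial
\[
L=(Z-\psi_0)^2-\delta^2X^2=(\psi-\psi_0)(\psi-\psi_0-2\delta X)
\]
is even in $X$. It therefore takes the same finite value $L_0=-2\delta\psi_1$ at all poles of both types.

From now on (P3) and (P4) fail. In particular, $b\ne0$ if the solution has a pole.

\emph{Solutions that are not exceptional.} If $\delta=0$, Lemma \ref{l4}(a) shows that $Z$ is constant. Then $Z=k$, and (\ref{d0}) gives (L3). If $\delta\ne0$, it shows that $L\equiv L_0$. Suppose that $L_0\ne0$. Then $\phi=\psi-\psi_0$ is not constant, and
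\[
X=\frac{\phi-L_0/\phi}{2\delta},\qquad Z=\psi_0+\frac{\phi+L_0/\phi}{2},\qquad\phi'=\phi\,\frac{\delta X^2-b(Z-k)}{\delta X}.
\]
So $q=1$ and $\phi$ is a coordinate on $\Gamma$. At the two points $\phi=\pm\sqrt{L_0}$ we have $X=0$, and $Z$ takes two different values. Hence $D$ has a pole at one of them, which is impossible. So $L_0=0$, and after a change of the sign of $X$ we have $\psi\equiv\psi_0$. By (\ref{rho}), $\rho$ and $\chi$ are constant and $X\chi=4a\rho$. Hence $\chi=\rho=\gamma=0$, which is (L4).

\emph{Exceptional solutions.} The case $X\equiv0$ is (L1). Otherwise $Z-2X^2=-(X''+\mu X')/X$ is bounded at the ends. So an unbounded end approaches the ray $Z=2X^2$, and the second equation gives $X'=-aX+O(1/X)$ there. Rescale $t,X,Z$ and the parameters so that $a=-1$. By Lemma \ref{l4}(c) and a shift of $t$, the solution is rational in $\zeta=e^t$, with $X\sim\zeta$ odd and $Z$ even. The end $\zeta=0$ is bounded, by Lemma \ref{l4}(b). If $\zeta_1,\dots,\zeta_J$ are the poles with residue $1$ in $t$, then
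\[
X=\zeta+\sum_j\frac{2\zeta_j\zeta}{\zeta^2-\zeta_j^2},\qquad Z=Z_0+2\zeta^2-\sum_j\frac{2\delta\zeta^2}{\zeta^2-\zeta_j^2},\qquad b(Z_0-k)=0 .
\]
The limit of $Z-2X^2$ at $\zeta=\infty$ gives $1+\mu+Z_0=2\delta J+8\sum\zeta_j$. For $J=0$ this is (L2).

Let $J\ge1$, so that $Z_0=k$. If $\delta=0$, then $Z=k+2\zeta^2$ has the same value at all poles, and $J=1$. If $\delta\ne0$, then $L-L_0$ is a quadratic polynomial in $\zeta^2$ that vanishes at all poles, and $J\le2$. The constant term of $X$ at $\zeta_j$ gives
\begin{equation}\label{bethe}
\zeta_j+\sum_{i\ne j}\frac{2\zeta_i\zeta_j}{\zeta_j^2-\zeta_i^2}=X_0 .
\end{equation}
Hence $\sum\zeta_j=JX_0$. So $1+\mu+k$ equals $8\zeta_1$ if $\delta=0$, and $8J$ if $\delta\ne0$. In both cases it is not zero. The order $l$ of the zero of $X$ at $\zeta=0$ is odd and at most $2J+1$, and the first equation of (\ref{L}) gives $l^2+\mu l+k=0$. Thus $l\ne1$, which means $\sum2/\zeta_j=1$.

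If $J=1$, then $X_0=\zeta_1=2$. This gives $(b,\mu,k)=(-2,-12,27)$ for $\delta=0$ and $(-4,-8,15)$ for $\delta\neq0$, which is (L5).

If $J=2$, then $\zeta_1+\zeta_2=-b$ and $\zeta_1\zeta_2=-2b$. The difference of the two equations (\ref{bethe}) gives $(\zeta_1-\zeta_2)^2=-8$, that is, $b^2+8b+8=0$. On the other hand, $l=3$ or $l=5$, together with $1+\mu+k=16$ and $\mu=b-4$, gives $b=-8$ or $b=-6$. This is a contradiction.

Substitution shows that (L1)--(L5) are solutions. As before, they lie in a proper algebraic subset of the phase space.
\end{proof}

Returning to the original parameters, we obtain the answer to the question of \cite{dv}.

\begin{corollary}
Apart from the linear cases $\omega=m=0$, $\omega=\sigma=0$ and $m=r=0$, system (\ref{GL}) has the Painlev\'e property exactly for
\[
\begin{array}{ll}
\omega m\ne0: & (\sigma,b,r)=(1,0,m/\omega),\ (0,1,0);\\[2pt]
\omega=0: & (\sigma,b,r)=(\tfrac12,1,0),\ (1,2,\tfrac19),\ (\tfrac13,0,\text{any});\\[2pt]
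m=0: & (\sigma,b,r)=(1,2,\tfrac19),\ (3,0,\text{any}).
\end{array}
\]
One Zariski dense meromorphic solution of (\ref{GL}) implies the Painlev\'e property.
\end{corollary}

The second line consists of the known cases \cite{seg,tw}. By Theorem \ref{t2}(b), the four types of poles of a Zariski dense meromorphic solution of (\ref{E}) have frequency $1/4$ each, and the two types for (\ref{L}) have frequency $1/2$ each. For the classical Lorenz system the solutions (L5) occur at the isolated points
\[
(\sigma,b,r)=\left(\tfrac1{11},\tfrac2{11},-\tfrac{16}{11}\right),\qquad\left(\tfrac17,\tfrac47,-\tfrac87\right).
\]
The solution (E7) does not occur in (\ref{GL}), because $a_3=0$ forces $g=0$ in (\ref{dict}).

\section{Consequences for the method of simplest equation}

The method of simplest equation \cite{ku,dv} looks for solutions that are polynomials in a solution of a simpler equation, usually a Riccati equation with constant coefficients. Theorems \ref{t3} and \ref{t4} show how much this finds for the Lorenz systems. The kinks (E5) and (L4) are of this form. The solutions (E6), (E7) and (L5) are not: their curves have several branches at infinity, while a curve parametrized by polynomials has only one. The families (E4) and (L3) require in general an exponential change of time.

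For a general system with $\sum\nu_c<1$, the proof of Theorem \ref{t2}(a) supplies an equation that need not be guessed. One finds by linear algebra a polynomial $P$ that vanishes at $\tau=0$ on all Laurent series. Then $P=0$ holds on every nonconstant meromorphic solution, apart from those on at most one curve for each ray. This extends the subequation method of Musette and Conte \cite{mc} to series with free coefficients, and it guarantees that no other meromorphic solution is lost. It applies, for example, to Euler's equations with arbitrary linear and constant terms added, as soon as one compatibility condition fails.

In conclusion we note the limits of these results. Theorems \ref{t1} and \ref{t2} require (N), and they give necessary conditions for the existence of meromorphic solutions. They do not show that the Painlev\'e test is sufficient in general. For (\ref{GL}) sufficiency came from the explicit reductions to elliptic functions and Painlev\'e equations. Integrability in a wider sense, which allows branched solutions, is not addressed here.

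\end{document}
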